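\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\title{Designs, pairings and Barnes-Wall lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Ck}{{\mathcal{C}}_k}
\newcommand{\Gk}{{\mathcal{G}}_k}
\newcommand{\Pk}{{\mathcal{P}}_k}
\newcommand{\Gmn}{{\mathcal{G}_{m,n}}}
\newcommand{\Hmu}{\operatorname{H}_{m,n}^{2\mu}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\bv}{{\mathbf{v}}}

\begin{document}

\begin{abstract}
Bachoc proved that, in dimension $2^k\geq 8$, the automorphism group of the
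Barnes-Wall lattice has the same tensor invariants as the orthogonal group
up to degree $6$, so that its orbits on the Grassmannian spaces are
$6$-designs. We give a one-page proof of the theorem on invariants, which
starts from the generators of the group and quotes no other result. The
coefficients of an invariant depend only on which of their indices are
equal. After the obvious orthogonal invariants have been subtracted, one
evaluation shows that nothing is left.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group of isometries has no invariants of small degree beyond
those of the orthogonal group, its orbits are designs. An infinite family of
examples is given by the real Clifford groups $\Ck$, acting on $V=\R^n$ with
$n=2^k$, and by their subgroups $\Gk$ of index $2$, which preserve the
Barnes-Wall lattices $BW_n$. Bachoc (\cite[Theorem 5.1]{Ba}) proved that
\begin{equation}\label{main}
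(V^{\otimes d})^{\Gk}=(V^{\otimes d})^{\Ck}=(V^{\otimes d})^{O(V)}
\qquad (k\geq 3,\ d\leq 6).
\end{equation}
She deduced that the minimal sections of $BW_n$ form Grassmannian
$6$-designs, and hence that $BW_n$ is a local maximum of every Rankin
function. On the sphere, the design property goes back to Venkov (\cite{V})
for the minimal vectors, and to Sidelnikov (\cite{Si}) for the orbits of
the Clifford group. The aim of this note is an elementary proof of
(\ref{main}).

We know of two earlier approaches. The proof in \cite{Ba} adapts the
treatment by Nebe, Rains and Sloane (\cite{NRS}) of Runge's theorem
(\cite{R}). The invariants of a monomial subgroup $\Pk$ are written in terms
of enumerators of self-orthogonal codes. The remaining generator $H_2$ is
applied by Poisson summation and the result is averaged over $\Pk$. This
gives a triangular operator, whose coefficients are found by counting
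isotropic subspaces and solving a linear system, and whose fixed space is
then determined.

The second approach is shorter. It is the orbit count of Guralnick and Tiep
(\cite[\S 5]{GT}), whose classification \cite[Theorem 1.6]{GT} includes
(\ref{main}); Zhu (\cite{Z}) uses it for the complex Clifford group. One
expands tensors on the elements of the extraspecial group
$E=2_+^{1+2k}$, identifies $\dim (V^{\otimes 6})^{\Gk}$ with the number of
orbits of $\Gk/E$ on pairs of vectors of $\F_2^{2k}$, finds $15$ orbits, and
compares with the dimension for $O(V)$. The count rests on the isomorphism
$\Gk/E\simeq\Omega^+(2k,2)$, and on Witt's theorem for quadratic forms in
characteristic $2$, with a passage from $O^+$ to $\Omega^+$. For related
results in the language of orthogonal and unitary $3$-designs, see
\cite{HFGW}, \cite{We} and \cite[\S 10]{GHZ}.

Our proof needs no codes and no averaging operator. Nor does it use the
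extraspecial group, the structure of $\Gk$, Witt's theorem, or any prior
knowledge of the space $(V^{\otimes d})^{O(V)}$. We keep from \cite{NRS} and
\cite{Ba} the plan of treating $\Pk$ first and $H_2$ afterwards. The first
step, Lemma \ref{l1}, is what their description of the invariants of $\Pk$
becomes in degree at most $6$, and we prove it in a few lines. The
simplification lies in the second step, which we have not met elsewhere: if
the products of scalar products are subtracted first, then a single
coefficient of the equation $H_2T=T$ forces $T=0$.

The definitions concerning designs and lattices are collected in \S 2; they
are needed only for the application. The equalities (\ref{main}) are proved
in \S 3, which can be read on its own. In \S 4 we derive the consequences for
the Barnes-Wall lattices, without relying on the determination of their
automorphism groups.

\section{Grassmannian designs}

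\subsection{Definitions}

Let $V=\R^n$ and $1\leq m\leq n/2$. We write $\Gmn$ for the space of
$m$-dimensional subspaces of $V$, and $dp$ for its $O(V)$-invariant
probability measure. The irreducible constituents $\Hmu$ of $L^2(\Gmn)$ are
indexed by the partitions $\mu$ with at most $m$ parts. The space $\Hmu$ is a
copy of the representation of $O(V)$ attached to the partition $2\mu$, which
is by construction a subrepresentation of $V^{\otimes 2\deg(\mu)}\otimes\C$.
Here $\deg(\mu)$ is the sum of the parts of $\mu$ (see \cite{BCN},
\cite{GW}).

\begin{definition}[\cite{BCN}]
A nonempty finite set $\D\subset\Gmn$ is a {\em $2t$-design} if the mean of
$f$ over $\D$ equals $\int_{\Gmn}f(p)\,dp$ whenever $f\in\Hmu$ and
$\deg(\mu)\leq t$.
\end{definition}

\subsection{The sections of a lattice}

Let $L\subset V$ be a lattice. For a positive definite $m\times m$ matrix
$S$, let $L_S$ be the finite set of those $p\in\Gmn$ for which $p\cap L$ has
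a basis with Gram matrix $S$. Let $\delta_m(L)$ be the least value of
$\det S$ with $L_S\neq\emptyset$, and let $S_m(L)$ be the union of the $L_S$
with $\det S=\delta_m(L)$. One says that $L$ is {\em strongly $m$-perfect} if
$S_m(L)$ is a $4$-design. By a theorem of \cite{BCN}, due to Venkov for
$m=1$, such a lattice is a local maximum of the Rankin function
$\gamma_m(L)=\delta_m(L)/(\det L)^{m/n}$.

\section{The invariants of the group $\Gk$}

From now on $n=2^k$ with $k\geq 3$, and $(e_u)_{u\in\F_2^k}$ is an
orthonormal basis of $V=(\R^2)^{\otimes k}$. Let $\Pk<O(V)$ be the group
generated by:
\begin{enumerate}
\item the sign changes $D_q: e_u\mapsto(-1)^{q(u)}e_u$, where
$q:\F_2^k\to\F_2$ is a polynomial of degree at most $2$;
\item the permutations $e_u\mapsto e_{\phi(u)}$, where $\phi$ is an affine
bijection of $\F_2^k$.
\end{enumerate}
Put
$$
h=\frac{1}{\sqrt2}\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
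H=h\otimes I_{2^{k-1}},\qquad H_2=h\otimes h\otimes I_{2^{k-2}}.
$$
The groups in (\ref{main}) are $\Ck=\langle\Pk,H\rangle$ and
$\Gk=\langle\Pk,H_2\rangle$ (\cite[Theorem 2.2]{NRS}, \cite[\S 5]{Ba}). We
have $\Gk\subset\Ck$, since $H_2$ is the product of $H$ and of its conjugate
under the exchange of the first two coordinates of $\F_2^k$.

Let $W=\F_2^2\times\{0\}\subset\F_2^k$. All that we need to know about $H_2$
is that it is an element $M$ of $O(V)$ of the form
\begin{equation}\label{block}
Me_u=\sum_{v\in u+W}M_{v,u}\,e_v,\qquad M_{v,u}=\pm\tfrac12 .
\end{equation}

\begin{theorem}\label{th}
Let $k\geq3$ and $d\leq 6$. If a group $G<O(V)$ contains $\Pk$ and an element
$M$ of the form {\rm(\ref{block})}, then
$$(V^{\otimes d})^G=(V^{\otimes d})^{O(V)}.$$
In particular this holds for $G=\Gk$ and $G=\Ck$, which is
{\rm(\ref{main})}.
\end{theorem}

\begin{corollary}[{\cite[Corollary 5.2]{Ba}}]\label{cor}
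Let $k\geq 3$. For all $m$, every orbit of $\Aut(BW_n)$ on $\Gmn$ is a
$6$-design, and so is every nonempty set $(BW_n)_S$. The lattice $BW_n$ is
strongly $m$-perfect, hence a local maximum of $\gamma_m$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th}]
Through the scalar product, we view a tensor $T\in V^{\otimes d}$ as a
$d$-linear form on $V$. Let $T$ be invariant under $G$; we must show that it
is invariant under $O(V)$. For a tuple $\bu=(u_1,\dots,u_d)$ of points of
$\F_2^k$, write $T(\bu)=T(e_{u_1},\dots,e_{u_d})$. The {\em pattern} of $\bu$
is the partition of $\{1,\dots,d\}$ in which $i$ and $j$ lie in the same
block if and only if $u_i=u_j$.

\begin{lemma}\label{l1}
The coefficient $T(\bu)$ depends only on the pattern of $\bu$, and it is zero
if this pattern has a block of odd size.
\end{lemma}

\begin{proof}
Let $X$ be the set of points occurring an odd number of times in $\bu$, and
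suppose first that $X\neq\emptyset$. Any set of at least two points is cut
into two nonempty parts by some affine function $\ell$, and we may assume
that $\ell=1$ on the smaller part. For a single point, take the constant
$\ell=1$. Cutting $X$ in this way leaves at most $3$ points, and cutting
these by a second function $\ell'$ leaves exactly one. So $q=\ell\ell'$ takes
the value $1$ at exactly one point of $X$, and invariance under $D_q$ gives
$$T(\bu)=(-1)^{q(u_1)+\dots+q(u_d)}\,T(\bu)=-T(\bu).$$

If $X=\emptyset$, then $\bu$ has at most three distinct entries. They are
affinely independent, because a line over $\F_2$ has only two points. Hence
$\bu$ is mapped to any other tuple with the same pattern by an affine
bijection, and the two coefficients are equal.
\end{proof}

We may therefore write $T(\rho)$ for the value of $T$ on the tuples of
pattern $\rho$. A {\em pairing} is a partition $\pi$ whose blocks all have
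size $2$. It defines an $O(V)$-invariant form
$$B_\pi(x_1,\dots,x_d)=\prod_{\{i,j\}\in\pi}x_i\cdot x_j,$$
which has the value $1$ on the pattern $\pi$, and $0$ on every other pairing.
Replacing $T$ by $T-\sum_\pi T(\pi)B_\pi$, we may assume that $T$ vanishes on
all pairings. We claim that now $T=0$.

If not, choose $\rho$ with $T(\rho)\neq0$ and with the largest possible
number $r$ of blocks. These blocks have even sizes, not all equal to $2$. So,
after a permutation of the arguments of $T$, the partition $\rho$ is one of
the three listed below. Take $a\in W\setminus\{0\}$ and $b\notin W$, which is
possible since $k\geq3$, and define $\bu$ as follows:
$$
\begin{array}{c|c}
\rho&\bu\\
\hline
\{1,2,3,4\}&(a,a,0,0)\\
\{1,2,3,4,5,6\}&(a,a,0,0,0,0)\\
\{1,2,3,4\},\{5,6\}&(a,a,0,0,b,b)
\end{array}
$$
The pattern of $\bu$ has $r+1$ blocks, so $T(\bu)=0$. By invariance under
$M$,
\begin{equation}\label{eval}
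0=T(Me_{u_1},\dots,Me_{u_d})=\sum_{\bv}T(\bv)\prod_{i=1}^dM_{v_i,u_i},
\end{equation}
where $v_i$ runs over $W$ for $i$ in the first block of $\rho$, and over
$b+W$ for $i$ in the second block, if there is one. These cosets are
disjoint, so the pattern of $\bv$ refines $\rho$. By the maximality of $r$,
only the $4^r$ tuples $\bv$ of pattern $\rho$ contribute. For them
$v_{2j-1}=v_{2j}$ and $u_{2j-1}=u_{2j}$ for all $j$, so the signs cancel in
pairs and the product in (\ref{eval}) equals $2^{-d}$. Thus
$0=4^r2^{-d}\,T(\rho)$, a contradiction.
\end{proof}

\begin{remark}
The proof shows that the forms $B_\pi$ span the invariants. For $O(V)$ this
is a case of the classical first fundamental theorem (see \cite{GW}), which
is obtained here and not assumed. The vanishing in Lemma \ref{l1} comes from
another classical fact, also reproved above: the dual of the second order
Reed-Muller code has no nonzero word of weight at most $6$ (see
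\cite[Chapter 13]{MS}).
\end{remark}

\begin{remark}
The argument breaks down where the known extra invariants appear. For $k=2$
there is no point $b$ outside $W$, and ${\mathcal G}_2$ has an additional
invariant of degree $6$ (\cite[\S 5]{Ba}). For $d=8$, every $q$ of degree at
most $2$ sums to zero over the eight points of an affine $3$-space. Then
Lemma \ref{l1} fails, and the $[8,4,4]$ Hamming code gives an additional
invariant of $\Ck$ (\cite{NRS}).
\end{remark}

\section{Orbits of the group $\Aut(BW_n)$}

For $U\subset\F_2^k$ let $\chi_U=\sum_{u\in U}e_u$, and for $j\leq k$ let
$c_j=2^{\lfloor (k-j+1)/2\rfloor}$. The lattice $BW_n$ is the $\Z$-span of
the vectors $c_{\dim U}\,\chi_U$, with $U$ an affine subspace of $\F_2^k$. It
is well known to be stable under $\Gk$ (see \cite[\S 5]{NRS}). We do not need
to quote this, because the hypothesis of Theorem \ref{th} can be checked
directly.

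\begin{lemma}\label{l2}
The group $\Aut(BW_n)$ contains $\Pk$ and the map
$M:e_u\mapsto e_u-\frac12\chi_{u+W}$, which is of the form
{\rm(\ref{block})}.
\end{lemma}

\begin{proof}
Note that $c_{j}$ divides $c_{j-1}$ and that $c_{j-2}=2c_j$. The affine
bijections permute the generators of $BW_n$. Let $U$ be an affine subspace of
dimension $j$.

For the sign changes $D_q$, it is enough to treat a monomial $q$. This is the
indicator function of an affine subspace $A$ of codimension at most $2$, and
$$D_q(c_j\chi_U)=c_j\chi_U-2c_j\chi_{U\cap A}.$$
This vector lies in $BW_n$, since $U\cap A$ is empty or has dimension at
least $j-2$.

The map $M$ acts on the span of each set $\{e_v\mid v\in u+W\}$ as the
reflection along $\chi_{u+W}$, so it is orthogonal. If $\dim(U+W)=j+i$, where
$i\in\{0,1,2\}$, then each point of $U+W$ is in $2^{2-i}$ ways a sum of a
point of $U$ and a point of $W$. Hence
$$M(c_j\chi_U)=c_j\chi_U-2^{1-i}c_j\chi_{U+W},$$
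and in all three cases $2^{1-i}c_j$ is a multiple of $c_{j+i}$. So the
involutions $D_q$ and $M$ map $BW_n$ into itself, and therefore onto itself.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the usual averaging argument (\cite{BCN}). By Lemma \ref{l2}, Theorem
\ref{th} applies to the finite group $G=\Aut(BW_n)$. Let $f\in\Hmu$ with
$\deg(\mu)\leq3$, and put
$$F(p)=\frac1{|G|}\sum_{g\in G}f(g.p),$$
which is the mean of $f$ over the orbit of $p$. Then $F$ is a $G$-invariant
element of $\Hmu$. This space embeds $O(V)$-equivariantly in
$V^{\otimes d}\otimes\C$ with $d=2\deg(\mu)\leq6$, so $F$ is invariant under
$O(V)$ by Theorem \ref{th}. As $O(V)$ is transitive on $\Gmn$, the function
$F$ is constant, equal to $\int F(p)\,dp=\int f(p)\,dp$. Thus every orbit is
a $6$-design.

The nonempty sets $(BW_n)_S$ and the set $S_m(BW_n)$ are finite disjoint
unions of orbits, so they are $6$-designs too. In particular $S_m(BW_n)$ is a
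$4$-design, and the last assertion follows from \S 2.2.
\end{proof}

\end{document}
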